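\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb{Z}}
\nc{\B}{B(\infty)}
\nc{\hB}{\widehat{B}(\infty)}
\nc{\hv}{\mathsf{1}}
\nc{\te}{\tilde{e}}
\nc{\tf}{\tilde{f}}
\nc{\ep}{\varepsilon}
\nc{\vphi}{\varphi}
\nc{\al}{\alpha}
\nc{\wt}{\operatorname{wt}}
\nc{\hwt}{\widehat{\wt}}
\nc{\low}{\operatorname{low}}
\nc{\ang}[1]{\langle #1\rangle}
\nc{\cT}{\mathrm{T}}
\nc{\tT}{\widetilde{\mathrm{T}}}
\nc{\bR}{\mathsf{R}}
\nc{\rR}{\mathrm{R}}
\nc{\cd}{\mathrm{D}}
\nc{\cZ}{\mathcal{Z}}
\nc{\cb}{\mathbf{b}}
\nc{\bfi}{\mathbf{i}}
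\nc{\cmA}{\mathsf{A}}
\nc{\wlP}{\mathsf{P}}

\title[Braid relations on extended crystals]
{Braid relations on extended crystals via lowest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Braid groups, Extended crystals, Saito crystal reflections}
\subjclass[2020]{05E10, 05E18, 17B37}

\begin{document}

\begin{abstract}
Park used PBW bases to prove that the braid group acts on the extended crystal
$\hB$ of finite type. We give a short proof that needs only the basic rules for
crystal operators and tensor products: the two sides of a braid relation compute
the same lowest weight vector. The argument applies without change to every
symmetrizable generalized Cartan matrix.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{extended crystal} $\hB$ of Kashiwara and Park \cite{KP} consists of the
sequences $\cb=(b_k)_{k\in\Z}$ in the crystal $\B$ whose terms are almost all
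equal to the highest weight vector $\hv$. In simply-laced finite type it labels
the simple modules of a Hernandez-Leclerc category. Park \cite{Park} extended the
Saito crystal reflections to bijections $\bR_i$ of $\hB$ by the rule
\[
\bR_i(\cb)=\bigl(\tf_i^{*\,\ep_i(b_{k-1})}\,\tT_i(b_k)\bigr)_{k\in\Z}
\]
(see Section~\ref{Sec: prelim} for the notation). His main theorem
\cite[Theorem 3.4]{Park} states that, in finite type, the $\bR_i$ and their
inverses $\bR_i^*$ satisfy the braid relations.

We know of two proofs. Park identifies $\B$ with a PBW basis for each reduced
expression of the longest element, shows that $\bR_i$ rotates Lusztig data, and
compares two reduced expressions through the transition maps. This rests on
Lusztig's braid symmetries of the quantum group, the PBW theorem, and the
compatibility of both with the crystal basis. Kashiwara, Kim, Oh and Park
\cite[Section 3]{KKOP} later treated all symmetrizable types, as conjectured in
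\cite{Park}. They construct a braid group action on the bosonic extension of the
quantum unipotent coordinate ring, and prove that it permutes the global basis
according to the $\bR_i$. In both cases the relations are inherited from a braid
group action on an algebra.

In this paper, we prove the relations inside the crystal, for any symmetrizable
type (Theorem~\ref{Thm: main}). No braid symmetries, PBW bases, transition maps or
global bases appear, and we do not use the Weyl group action on crystals. We quote
only the standard facts (F1)--(F3) of Section~\ref{Sec: prelim}: the commutation
rules for $\tf_i$ and $\tf_j^*$, the description of $B(\Lambda)$ inside $\B$, and
the basic properties of crystals of finite-dimensional modules.

The idea is as follows. Let $J$ be a set of indices of finite type, and let
$(i_1,\dots,i_m)$ be a reduced expression of the corresponding longest element.
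After a large shift of weights, one passes from $b_k$ to the $k$-th term of
$\bR_i(\cb)$ by going to the bottom of an $\tf_i$-string and then climbing an
$\tf_i^*$-string. Moves of these two kinds commute. So, in computing
$\bR_{i_m}\cdots\bR_{i_1}(\cb)$, we may make all the descents first, and they end
at a lowest weight vector. The climbs that remain are dictated by $b_{k-1}$, and
they are recorded by the lowest weight vector of a component of a tensor product.
This gives a formula for $\bR_{i_m}\cdots\bR_{i_1}$ in which the reduced expression
does not occur (Proposition~\ref{Prop: formula}). The braid relations are the case
$|J|=2$. Park's formula for the action of the longest element also follows
(Theorem~\ref{Thm: w0}).

The ingredients have earlier sources. The idea of relating Saito reflections to
descending strings in $B(\Lambda)$ is due to Baumann, Gaussent and Kamnitzer
\cite{BGK}. Lemmas~\ref{Lem: Saito} and~\ref{Lem: arrows} adapt it to allow for the
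factor $\tf_i^{*\,\ep_i(b_{k-1})}$. The set $\cZ$ on which we work is modeled on
Kashiwara's crystal of the modified quantum group with its two commuting structures
\cite{K94}. Lemma~\ref{Lem: low} is due to Littelmann \cite[Section 1]{Li} and to
Kamnitzer and Tingley \cite[Section 4]{KT}, who used it to study the crystal
commutor. We prove all three lemmas in full. What we add is the observation that
the coupling of $b_k$ with $b_{k-1}$ in the definition of $\bR_i$ is exactly the
coupling of the two tensor factors in Lemma~\ref{Lem: low}.

Section~\ref{Sec: prelim} fixes the notation and lists the facts that we quote.
Section~\ref{Sec: low} contains the three lemmas, and Section~\ref{Sec: braid}
applies them to $\hB$.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Crystals}

Our general references are \cite{K95,HK}. Let $\cmA=(a_{i,j})_{i,j\in I}$ be a
symmetrizable generalized Cartan matrix, with weight lattice $\wlP$, simple roots
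$\al_i$, simple coroots $h_i$ and simple reflections $s_i$. Fix $\rho\in\wlP$ with
$\ang{h_i,\rho}=1$ for all $i\in I$. The set of reduced expressions of a Weyl group
element $w$ is written $\rR(w)$.

The crystal $\B$ carries the maps $\te_i,\tf_i,\ep_i$ and
$\vphi_i=\ep_i+\ang{h_i,\wt}$, together with their conjugates
$\te_i^*,\tf_i^*,\ep_i^*,\vphi_i^*$ by Kashiwara's involution $*$. A superscript
``$\max$'' means that an operator is applied as many times as possible. Put
\[
\delta_i(b):=\ep_i(b)+\ep_i^*(b)+\ang{h_i,\wt(b)}.
\]

\smallskip\noindent
\textbf{(F1)} (Kashiwara's embedding theorem \cite[Theorem 2.2.1]{K93}; cf.\
\cite[Proposition 1.4]{TW}.) Let $b\in\B$ and $i,j\in I$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $i\ne j$, then $\tf_i\tf_j^*b=\tf_j^*\tf_ib$,
$\ep_i(\tf_j^*b)=\ep_i(b)$ and $\ep_j^*(\tf_ib)=\ep_j^*(b)$.
\item We have $\delta_i(b)\ge0$. If $\delta_i(b)=0$, then $\tf_ib=\tf_i^*b$.
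\item If $\delta_i(b)\ge1$, then $\ep_i(\tf_i^*b)=\ep_i(b)$ and
$\ep_i^*(\tf_ib)=\ep_i^*(b)$. If $\delta_i(b)\ge2$, then
$\tf_i\tf_i^*b=\tf_i^*\tf_ib$.
\end{enumerate}
Thus $\tf_i$ and $\tf_i^*$ each lower $\delta_i$ by one until it reaches $0$, where
it stays. Iterating, we get for $p,q\ge0$
\begin{align}
p+q\le\delta_i(b)\ &\text{ implies }\
\begin{cases}
\tf_i^{\,p}\tf_i^{*q}b=\tf_i^{*q}\tf_i^{\,p}b,\\
\ep_i(\tf_i^{*q}b)=\ep_i(b),\quad \ep_i^*(\tf_i^{\,p}b)=\ep_i^*(b),
\end{cases}\label{Eq: commute}\\
\delta_i(b)=0\ &\text{ implies }\ \tf_i^{\,p}b=\tf_i^{*p}b.\label{Eq: equal}
\end{align}

\smallskip\noindent
\textbf{(F2)} (\cite[Theorem 5]{K91}, \cite[Proposition 8.2]{K95}.) For dominant
$\Lambda\in\wlP$, the highest weight crystal $B(\Lambda)$ is identified with
\[
\{b\in\B\mid \ep_i^*(b)\le\ang{h_i,\Lambda}\text{ for all }i\in I\}.
\]
The maps $\te_i$ and $\ep_i$ are those of $\B$, and the weight of $b$ is
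$\Lambda+\wt(b)$.

\smallskip
Let $J\subset I$ be of finite type, and let $w_J$ be the longest element of
$W_J=\ang{s_j\mid j\in J}$. If $\eta\in\wlP$ and $\ang{h_j,\eta}\ge0$ for $j\in J$,
let $B_J(\eta)$ be the crystal of the irreducible module with highest weight $\eta$
over the Levi subalgebra of type $J$. A crystal with colors in $J$ is
\emph{$J$-regular} if each connected component is isomorphic to some $B_J(\eta)$.
The dual $C^\vee=\{x^\vee\mid x\in C\}$ of a crystal $C$ is obtained by reversing
the arrows and negating the weights. In a tensor product,
\begin{equation}\label{Eq: tensor}
\begin{aligned}
\ep_j(u\otimes x)&=\max\{\ep_j(u),\ \ep_j(x)-\ang{h_j,\wt(u)}\},\\
\tf_j(u\otimes x)&=
\begin{cases}
\tf_ju\otimes x&\text{if }\vphi_j(u)>\ep_j(x),\\
u\otimes\tf_jx&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}

\smallskip\noindent
\textbf{(F3)} (\cite{K91}; see also \cite{K95,HK}.) The crystal $B(\Lambda)$,
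restricted to the colors in $J$, is $J$-regular. So are duals and tensor products
of $J$-regular crystals. The weights of $B_J(\eta)$ form a $W_J$-stable subset of
$\eta-\sum_{j\in J}\Z_{\ge0}\al_j$. Exactly one element of $B_J(\eta)$ is killed by
all the $\te_j$, and exactly one by all the $\tf_j$. These \emph{highest} and
\emph{lowest weight vectors} are the only elements of weights $\eta$ and $w_J\eta$,
respectively.

\smallskip
For $x$ in a $J$-regular crystal, $\low(x)$ denotes the lowest weight vector of the
component containing $x$.

\subsection{Extended crystals}

The \emph{Saito crystal reflections} \cite{Saito} are given by
\begin{align*}
\cT_i(b)&:=\tf_i^{\,\vphi_i^*(b)}\,\te_i^{*\max}b\qquad\text{if }\ep_i(b)=0,\\
\cT_i^*(b)&:=\tf_i^{*\,\vphi_i(b)}\,\te_i^{\max}b\qquad\text{if }\ep_i^*(b)=0.
\end{align*}
For arbitrary $b\in\B$, put $\tT_i(b):=\cT_i(\te_i^{\max}b)$ and
$\tT_i^*(b):=\cT_i^*(\te_i^{*\max}b)$.

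Let $\cb=(b_k)_{k\in\Z}\in\hB$. Its weight is $\hwt(\cb):=\sum_k(-1)^k\wt(b_k)$,
and its shift is $\cd(\cb):=(b_{k-1})_{k\in\Z}$. Park's operators on $\hB$ are
\[
\bR_i(\cb):=\bigl(\tf_i^{*\,\ep_i(b_{k-1})}\,\tT_i(b_k)\bigr)_{k\in\Z},\qquad
\bR_i^*(\cb):=\bigl(\tf_i^{\,\ep_i^*(b_{k+1})}\,\tT_i^*(b_k)\bigr)_{k\in\Z}.
\]

\section{Crystals and lowest weight vectors}\label{Sec: low}

We begin with a computation in one color. Part (i) is due to Saito \cite{Saito}.

\begin{lemma}\label{Lem: Saito}
Let $i\in I$.
\begin{enumerate}[label=\rm(\roman*)]
\item The maps $\cT_i$ and $\cT_i^*$ are mutually inverse bijections between the
subsets $\{\ep_i=0\}$ and $\{\ep_i^*=0\}$ of $\B$, and they act on weights by $s_i$.
\item For $b\in\B$ and all sufficiently large $n$, we have
$\tf_i^{*n}\,\tT_i(b)=\tf_i^{\,n+\vphi_i(b)}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\ep_i(b)=0$. Write $b=\tf_i^{*c}x$ with $\ep_i^*(x)=0$, and put
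$d=\ang{h_i,\wt(x)}$. By (F1), $\tf_i^*$ preserves $\ep_i$ where $\delta_i>0$ and
raises it where $\delta_i=0$. Hence $\ep_i(x)=0$ and $c\le\delta_i(x)=d$. Since
$\vphi_i^*(b)=d-c$, we have $\cT_i(b)=\tf_i^{\,d-c}x$. This element has weight
$s_i\wt(b)$ and $\vphi_i=c$, and it has $\ep_i^*=0$ by \eqref{Eq: commute}. So
$\cT_i^*\cT_i(b)=\tf_i^{*c}x=b$. Conjugating by $*$ gives the rest of (i).

By \eqref{Eq: commute}, we have $\tf_i^{*c}\,\cT_i(b)=\tf_i^{\,d-c}b$, and this
element has $\delta_i=0$. For $n\ge c$, \eqref{Eq: equal} now gives
$\tf_i^{*n}\,\cT_i(b)=\tf_i^{\,n+d-2c}b=\tf_i^{\,n+\vphi_i(b)}b$.
For general $b$, apply this to $\te_i^{\max}b$ and use
$\vphi_i(\te_i^{\max}b)=\vphi_i(b)+\ep_i(b)$.
\end{proof}

Next we split the weight of an element of $\B$ into a left and a right part:
\[
\cZ:=\{(\mu,b,\nu)\in\wlP\times\B\times\wlP\mid \mu+\nu=\wt(b)\}.
\]
For $z=(\mu,b,\nu)\in\cZ$, put
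\begin{align*}
\phi_i(z)&:=\ep_i(b)+\ang{h_i,\mu},& F_iz&:=(\mu-\al_i,\ \tf_ib,\ \nu),\\
\phi_i^*(z)&:=\ep_i^*(b)+\ang{h_i,\nu},& F_i^*z&:=(\mu,\ \tf_i^*b,\ \nu-\al_i).
\end{align*}
We draw two kinds of arrows between elements of $\cZ$:
\begin{align*}
z\xrightarrow{\,i,p\,}z'\quad&\text{if }p=\phi_i(z)\ge0\text{ and }z'=F_i^{\,p}z,\\
z\xRightarrow{\,i,q\,}z'\quad&\text{if }q=\phi_i^*(z)\ge0\text{ and }z'=F_i^{*q}z.
\end{align*}
A bullet $\bullet$ stands for an element of $\cZ$ that we do not name.

\begin{lemma}\label{Lem: arrows}
Let $i,j\in I$ and $z=(\mu,b,\nu)\in\cZ$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $z_1\xLeftarrow{\,j,q\,}z\xrightarrow{\,i,p\,}z_2$, then
$z_1\xrightarrow{\,i,p\,}\bullet\xLeftarrow{\,j,q\,}z_2$.
\item Let $a=\ep_i(b)$ and $a'\in\Z_{\ge0}$. Then
\[
z':=\bigl(s_i\mu-a\al_i,\ \tf_i^{*a'}\,\tT_i(b),\ s_i\nu-a'\al_i\bigr)
\]
belongs to $\cZ$. If $-\ang{h_i,\nu}$ exceeds a bound depending only on $i$, $b$
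and $a'$, then
\[
z\xrightarrow{\,i,p\,}\bullet\xLeftarrow{\,i,q\,}z'\qquad\text{with}\quad
p=\ang{h_i,\mu}+a,\quad q=-\ang{h_i,\nu}-a'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We need $\phi_i(z_1)=p$, $\phi_j^*(z_2)=q$ and
$F_i^{\,p}F_j^{*q}z=F_j^{*q}F_i^{\,p}z$. If $i\ne j$, this follows from (F1)(a).
If $i=j$, then $p+q=\phi_i(z)+\phi_i^*(z)=\delta_i(b)$, so it follows from
\eqref{Eq: commute}.

(ii) Lemma~\ref{Lem: Saito}(i) gives
\begin{equation}\label{Eq: weight}
\wt\bigl(\tf_i^{*a'}\,\tT_i(b)\bigr)=s_i\wt(b)-(a+a')\al_i,\qquad
\ep_i^*\bigl(\tf_i^{*a'}\,\tT_i(b)\bigr)=a'.
\end{equation}
So $z'\in\cZ$. Put $n=-\ang{h_i,\nu}$. Then $\phi_i(z)=p=n+\vphi_i(b)$ and
$\phi_i^*(z')=n-a'=q$. For large $n$ both numbers are non-negative, and
\[
F_i^{\,p}z=\bigl(s_i\mu-a\al_i,\ \tf_i^{\,n+\vphi_i(b)}b,\ \nu\bigr),\qquad
F_i^{*q}z'=\bigl(s_i\mu-a\al_i,\ \tf_i^{*n}\,\tT_i(b),\ \nu\bigr)
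\]
are equal by Lemma~\ref{Lem: Saito}(ii).
\end{proof}

Let $J\subset I$ be of finite type, and put
\begin{align*}
\cZ_J&:=\{z\in\cZ\mid\phi_j^*(z)\le0\text{ for all }j\in J\},\\
\cZ_J^*&:=\{z\in\cZ\mid\phi_j(z)\le0\text{ for all }j\in J\}.
\end{align*}
Fix $\nu$. By (F2), the elements $b$ with $(\wt(b)-\nu,b,\nu)\in\cZ_J$ form the
directed union of the $B(\Lambda)$, taken over the dominant $\Lambda$ with
$\ang{h_j,\Lambda}=-\ang{h_j,\nu}$ for all $j\in J$. Hence, by (F3), $\cZ_J$ is a
$J$-regular crystal. In it $z=(\mu,b,\nu)$ has
\[
\wt(z)=\mu,\quad \ep_j(z)=\ep_j(b),\quad \vphi_j(z)=\phi_j(z),\quad
\tf_jz=F_jz\ \text{ if }\phi_j(z)>0.
\]
Symmetrically, $\cZ_J^*$ is a $J$-regular crystal with $\nu,\ep_j^*,\phi_j^*,F_j^*$
in place of $\mu,\ep_j,\phi_j,F_j$. For $j\in J$, a single arrow of color $j$
starting in $\cZ_J$ is thus the operator $\tf_j^{\max}$ of $\cZ_J$, and a double
arrow of color $j$ starting in $\cZ_J^*$ is the operator $\tf_j^{\max}$ of $\cZ_J^*$.

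Let $\bfi=(i_1,\dots,i_m)\in\rR(w_J)$ and put $\sigma_t:=s_{i_t}\cdots s_{i_1}$.
Then $\sigma_0=1$, $\sigma_m=w_J$, and each $\sigma_{t-1}^{-1}\al_{i_t}$ is a
positive root. The \emph{$\bfi$-string} of an element $x$ of a $J$-regular crystal
is the sequence $(p_1,\dots,p_m)$ defined by
$p_t=\vphi_{i_t}(\tf_{i_{t-1}}^{\,p_{t-1}}\cdots\tf_{i_1}^{\,p_1}x)$.

\begin{lemma}[{cf.\ \cite{Li,KT}}]\label{Lem: low}
Let $x$ be an element of a $J$-regular crystal, with $\bfi$-string
$(p_1,\dots,p_m)$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\low(x)=\tf_{i_m}^{\,p_m}\cdots\tf_{i_1}^{\,p_1}x$.
\item Let $u$ be a highest weight vector of a $J$-regular crystal such that
$\ep_j(x)\le\ang{h_j,\wt(u)}$ for all $j\in J$. Put $\eta=\wt(u)+\wt(x)$, and
define $q_t$ by $p_t+q_t=\ang{h_{i_t},\sigma_{t-1}\eta}$. Then $q_t\ge0$ and
\[
\low(u\otimes x)=\bigl(\tf_{i_m}^{\,q_m}\cdots\tf_{i_1}^{\,q_1}u\bigr)\otimes\low(x).
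\]
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $u$ as in (ii) always exists, so we prove both parts at once. By
\eqref{Eq: tensor}, $y_0:=u\otimes x$ is a highest weight vector, and its component
is $B_J(\eta)$. Put $y_t:=\tf_{i_t}^{\max}y_{t-1}$. Suppose that $y_{t-1}$ has
weight $\sigma_{t-1}\eta$. Then $\te_{i_t}y_{t-1}=0$, because
$\eta+\sigma_{t-1}^{-1}\al_{i_t}$ is not a weight of $B_J(\eta)$. Hence
$\vphi_{i_t}(y_{t-1})=p_t+q_t$, and $y_t$ has weight $\sigma_t\eta$. By induction
this holds for all $t$. In particular $y_m=\low(y_0)$.

Write $y_t=u_t\otimes x_t$. By \eqref{Eq: tensor}, if $\tf_j$ kills $y_t$, then it
kills $x_t$. Hence $x_t=\tf_{i_t}^{\max}x_{t-1}=\tf_{i_t}^{\,p_t}x_{t-1}$, and
$x_m=\low(x)$. The other $q_t$ applications of $\tf_{i_t}$ act on the left factor,
so $u_t=\tf_{i_t}^{\,q_t}u_{t-1}$.
\end{proof}

\section{Braid group action on \texorpdfstring{$\hB$}{the extended crystal}}
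\label{Sec: braid}

The next proposition describes $\bR_{i_m}\cdots\bR_{i_1}$ without reference to the
reduced expression.

\begin{prop}\label{Prop: formula}
Let $J\subset I$ be of finite type, let $\bfi=(i_1,\dots,i_m)\in\rR(w_J)$, and let
$\cb=(b_k)_{k\in\Z}\in\hB$. For an integer $N$, put
\[
z_k:=(N\rho+\wt(b_k),\ b_k,\ -N\rho)\in\cZ.
\]
If $N$ is large enough, then for every $k$ we have $z_k\in\cZ_J$, the element
$v_k:=\low(z_k)$ of $\cZ_J$ also lies in $\cZ_J^*$, and
\begin{equation}\label{Eq: formula}
\low\bigl(v_k^\vee\otimes z_{k-1}\bigr)=(z_k')^\vee\otimes v_{k-1}
\qquad\text{in }(\cZ_J^*)^\vee\otimes\cZ_J,
\end{equation}
where the middle entry of $z_k'$ is the $k$-th term of
$\bR_{i_m}\cdots\bR_{i_1}(\cb)$.
\end{prop}

\begin{proof}
Write $\bR_{i_t}\cdots\bR_{i_1}(\cb)=(b_{k,t})_{k\in\Z}$ and
$a_{k,t}=\ep_{i_t}(b_{k,t-1})$, so that
$b_{k,t}=\tf_{i_t}^{*\,a_{k-1,t}}\,\tT_{i_t}(b_{k,t-1})$. Starting from
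$z_{k,0}=z_k$, define $z_{k,t}=(\mu_{k,t},b_{k,t},\nu_{k,t})\in\cZ$ as in
Lemma~\ref{Lem: arrows}(ii):
\begin{equation}\label{Eq: recursion}
\mu_{k,t}=s_{i_t}\mu_{k,t-1}-a_{k,t}\,\al_{i_t},\qquad
\nu_{k,t}=s_{i_t}\nu_{k,t-1}-a_{k-1,t}\,\al_{i_t}.
\end{equation}
Put $z_k':=z_{k,m}$. The quantities $b_{k,t}$, $a_{k,t}$,
$\mu_{k,t}-N\sigma_t\rho$ and $\nu_{k,t}+N\sigma_t\rho$ do not depend on $N$, and
they take finitely many values. Moreover $\ang{h_{i_t},\sigma_{t-1}\rho}>0$ for all
$t$, and $\ang{h_j,\sigma_m\rho}<0$ for $j\in J$. So, for large $N$ and all $k$,
\[
z_k\in\cZ_J,\qquad z_k'\in\cZ_J^*,\qquad \ep_j(b_k)\le N\quad(j\in J),
\]
and Lemma~\ref{Lem: arrows}(ii) applies at every step. It gives a zigzag
\[
z_k\xrightarrow{i_1,\,p_{k,1}}\bullet\xLeftarrow{i_1,\,q_{k,1}}z_{k,1}
\xrightarrow{i_2,\,p_{k,2}}\ \cdots\
\xrightarrow{i_m,\,p_{k,m}}\bullet\xLeftarrow{i_m,\,q_{k,m}}z_k',
\]
where
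\begin{equation}\label{Eq: pq}
p_{k,t}=\ang{h_{i_t},\mu_{k,t-1}}+a_{k,t},\qquad
q_{k,t}=-\ang{h_{i_t},\nu_{k,t-1}}-a_{k-1,t}.
\end{equation}

By Lemma~\ref{Lem: arrows}(i), we can move every single arrow to the left of every
double arrow, keeping the labels and the two ends. We obtain
\[
z_k\xrightarrow{i_1,\,p_{k,1}}\cdots\xrightarrow{i_m,\,p_{k,m}}v
\xLeftarrow{i_1,\,q_{k,1}}\cdots\xLeftarrow{i_m,\,q_{k,m}}z_k'
\]
for some $v\in\cZ$. The left half lies in $\cZ_J$. It shows that
$(p_{k,1},\dots,p_{k,m})$ is the $\bfi$-string of $z_k$, so $v=v_k$ by
Lemma~\ref{Lem: low}(i). The right half lies in $\cZ_J^*$. Since
$(i_m,\dots,i_1)\in\rR(w_J)$, the same lemma shows that $v_k$ is a lowest weight
vector of $\cZ_J^*$. Its weight there is $-N\rho$, because single arrows do not
change the third entry. Therefore $v_k^\vee$ is a highest weight vector of
$(\cZ_J^*)^\vee$ of weight $N\rho$, and
\begin{equation}\label{Eq: climb}
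(z_k')^\vee=\tf_{i_m}^{\,q_{k,m}}\cdots\tf_{i_1}^{\,q_{k,1}}\,v_k^\vee.
\end{equation}

Now compare the indices $k-1$ and $k$. The terms $a_{k-1,t}$ cancel in
\eqref{Eq: recursion}, so $\mu_{k-1,t}-\nu_{k,t}=\sigma_t\eta$ with
$\eta=\mu_{k-1,0}+N\rho=\wt(v_k^\vee\otimes z_{k-1})$. They also cancel in
\eqref{Eq: pq}, so
\[
p_{k-1,t}+q_{k,t}=\ang{h_{i_t},\sigma_{t-1}\eta}.
\]
Lemma~\ref{Lem: low}(ii) with $u=v_k^\vee$ and $x=z_{k-1}$, together with
\eqref{Eq: climb}, now gives \eqref{Eq: formula}.
\end{proof}

\begin{lemma}\label{Lem: inverse}
The maps $\bR_i$ and $\bR_i^*$ are mutually inverse bijections of $\hB$. They
commute with $\cd$ and act on $\hwt$ by $s_i$.
\end{lemma}

\begin{proof}
Write $\bR_i(\cb)=(b_k')_{k\in\Z}$. By Lemma~\ref{Lem: Saito}(i), we have
$\ep_i^*(b_{k+1}')=\ep_i(b_k)$ and $\tT_i^*(b_k')=\te_i^{\max}b_k$. Hence
$\bR_i^*\bR_i(\cb)=\cb$. Symmetrically, $\bR_i\bR_i^*(\cb)=\cb$. Commutation with
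$\cd$ is clear. The claim on $\hwt$ follows by taking the alternating sum of the
weights given by \eqref{Eq: weight}.
\end{proof}

For $i\ne j$, let $m(i,j)$ be the order of $s_is_j$. It is $2,3,4,6$ when
$a_{i,j}a_{j,i}$ is $0,1,2,3$, respectively, and it is infinite otherwise.

\begin{theorem}\label{Thm: main}
Let $\cmA$ be a symmetrizable generalized Cartan matrix. If $i\ne j$ and $m=m(i,j)$
is finite, then
\[
\underbrace{\bR_i\bR_j\bR_i\cdots}_{m}=\underbrace{\bR_j\bR_i\bR_j\cdots}_{m}
\qquad\text{and}\qquad
\underbrace{\bR_i^*\bR_j^*\bR_i^*\cdots}_{m}
=\underbrace{\bR_j^*\bR_i^*\bR_j^*\cdots}_{m}.
\]
Hence the bijections $\bR_i$ define an action of the braid group of $\cmA$ on $\hB$.
\end{theorem}

\begin{proof}
Take $J=\{i,j\}$. Both alternating words of length $m$ belong to $\rR(w_J)$. Given
$\cb$, choose $N$ large enough for both words in Proposition~\ref{Prop: formula}.
The left-hand side of \eqref{Eq: formula} does not depend on the word, so neither
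does $z_k'$. This proves the first relation. The second is its inverse, by
Lemma~\ref{Lem: inverse}.
\end{proof}

Suppose finally that $\cmA$ is of finite type. Put $w_0=w_I$ and define $i^*$ by
$\al_{i^*}=-w_0\al_i$. The diagram automorphism $i\mapsto i^*$ induces an
involution $\zeta$ of $\B$. It is the only map satisfying $\zeta(\hv)=\hv$ and
$\zeta\tf_i^*=\tf_{i^*}^*\zeta$ for all $i$. We let it act termwise on $\hB$.
Taking $J=I$ recovers \cite[Theorem 3.6]{Park}.

\begin{theorem}\label{Thm: w0}
Let $\cmA$ be of finite type. Then $\zeta\bR_i=\bR_{i^*}\zeta$ for all $i\in I$,
and for $(i_1,\dots,i_m)\in\rR(w_0)$ we have
\[
\bR_{i_1}\cdots\bR_{i_m}=\cd\circ\zeta,\qquad
\bR_{i_1}^*\cdots\bR_{i_m}^*=\cd^{-1}\circ\zeta.
\]
\end{theorem}

\begin{proof}
The set $\rR(w_0)$ is stable under reversal, so $\bR:=\bR_{i_1}\cdots\bR_{i_m}$ is
given by \eqref{Eq: formula} with $J=I$, whichever word is chosen. Here every $v_k$
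is the lowest weight vector of $B(N\rho)$. Thus the left-hand side of
\eqref{Eq: formula} depends only on $N$ and $b_{k-1}$. Since one $N$ serves for any
two given sequences, we get $\bR=\cd\circ\theta$, where $\theta\colon\B\to\B$ fixes
$\hv$ and is applied termwise. Lemma~\ref{Lem: inverse} gives
$\wt(\theta b)=-w_0\wt(b)$, and hence $\theta(\tf_i^{\,a}\hv)=\tf_{i^*}^{\,a}\hv$.

A reduced expression of $w_0s_i=s_{i^*}w_0$ becomes one of $w_0$ when we append $i$
or prepend $i^*$. Hence $\bR\bR_i=\bR_{i^*}\bR$, that is,
$\theta\bR_i=\bR_{i^*}\theta$. Apply this to a sequence with $b_0=b$ and
$b_{-1}=\tf_i^{\,a}\hv$. The $0$-th terms give
\[
\theta\bigl(\tf_i^{*a}\,\tT_i(b)\bigr)=\tf_{i^*}^{*a}\,\tT_{i^*}(\theta b)
\qquad(b\in\B,\ a\ge0).
\]
Every element of $\B$ has the form $\tf_i^{*a}\,\tT_i(b)$. Comparing $a$ with $a+1$
therefore gives $\theta\tf_i^*=\tf_{i^*}^*\theta$, so $\theta=\zeta$. The formula
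for the $\bR_i^*$ follows by taking inverses.
\end{proof}

\begin{example}
In type $A_2$, let $b_0=\tf_2\hv$ and $b_k=\hv$ for $k\ne0$. For $k=1$, the proof of
Proposition~\ref{Prop: formula} has $\eta=2N\rho-\al_2$ and the following labels.
\[
\begin{array}{c|c|c}
\bfi&(p_{0,t})_t&(q_{1,t})_t\\ \hline
(1,2,1)&(N+1,\ 2N-1,\ N-1)&(N,\ 2N,\ N-1)\\
(2,1,2)&(N-1,\ 2N,\ N)&(N-1,\ 2N-1,\ N+1)
\end{array}
\]
The middle entry of $v_1$ has weight $-2N(\al_1+\al_2)$, and both climbs raise it by
$(2N-1)\al_1+2N\al_2$. So $\bR_1\bR_2\bR_1(\cb)$ and $\bR_2\bR_1\bR_2(\cb)$ both
have the term $\tf_1\hv=\zeta(b_0)$ at $k=1$, in agreement with
\cite[Example 3.7]{Park}.
\end{example}

\end{document}
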